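\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qdet}{\operatorname{qdet}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ot}{\otimes}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\BR}{\overline{R}}
\newcommand{\BV}{\overline{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}

\title{\Large\bf A short proof of the quantum Feigin--Frenkel theorem\\[0.2em]
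for the trigonometric $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ko\v{z}i\'{c} and Molev on the center
of the Etingof--Kazhdan quantum affine vertex algebra for the trigonometric
$R$-matrix of type $A$. At every level the center is an $h$-adically completed
polynomial algebra with explicit generators. The proof rests on one lemma about
traces and on reduction modulo $h$. It uses neither the double Yangian nor the
Feigin--Frenkel theorem.
\end{abstract}

\section{Introduction}

P.~Etingof and D.~Kazhdan~\cite{ek5} deformed the affine vertex algebras of
type $A$ into {\em quantum vertex algebras} by means of $R$-matrices. For the
rational $R$-matrix, N.~Jing, S.~Ko\v{z}i\'{c}, A.~Molev and F.~Yang~\cite{jkmy}
computed the center and obtained a quantum version of the theorem of B.~Feigin
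and E.~Frenkel~\cite{ff}. The trigonometric case was settled by
Ko\v{z}i\'{c} and Molev~\cite[Theorems~3.8 and 3.9, Proposition~3.10]{km}.
They proved that the center is commutative at every level $c\in\CC$, and that it
has algebraically independent topological generators. For $c=-n$ these are
certain elements $\Theta_m^{(r)}$ built from traces, and for $c\ne -n$ they are
the coefficients of the quantum determinant.

The proof in \cite{km} first produces central elements by the fusion procedure.
It passes to the $\Theta_m^{(r)}$ through the Newton identities for $q$-Manin
matrices~\cite{cfrs}, and shows that they have no pole at $h=0$ by a calculation
with partial traces. Independence and generation are then deduced from the
rational case by a degeneration to the dual Yangian, and the rational case in
turn depends on the Feigin--Frenkel theorem. Later constructions of commuting
and central families \cite{bjk,jlm,mr} also rely on fusion or on the Newton
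identities. We know of no other proof of the generation theorem.

Our aim is to prove all these statements directly, with the same generators
(Theorems~\ref{thm:crit} and \ref{thm:noncrit}). We assume only the construction
of the quantum vertex algebra, including its Poincar\'e--Birkhoff--Witt theorem,
and state it where it is needed. The argument has three parts.
First, the functional which defines the generators is cyclic on an algebra
containing all the matrices that occur (Lemma~\ref{lem:trace}). Commutativity and
centrality each follow from one application of this fact.
Second, the generators are traces of the iterates of a single operator, which
gives their regularity at $h=0$ and their leading terms at once.
Third, the leading term of any central element is a conjugation-invariant
polynomial in a matrix over $\CC[u]$, and such polynomials are found by using
companion matrices. The noncritical case follows from the critical one by
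looking at the next term.

Several of the ideas are borrowed. The use of crossing symmetry at the critical
level is due to N.~Reshetikhin and M.~Semenov-Tian-Shansky~\cite{rs}; see also
\cite{fjmr}. Proposition~\ref{prop:comm} is known \cite[Theorem~6.6]{cfrs}, and we
prove it by the usual argument for commuting transfer matrices. The recursion for
symmetrizers in Lemma~\ref{lem:trace} is the one behind the Newton identities
\cite{cfrs,iop}. The operator $T$ below is a form of the $q$-powers of
\cite{cfrs}, and the division by $h^m$ goes back to D.~Talalaev~\cite{t}.
Lemma~\ref{lem:inv} is a case of a theorem of M.~Ra\"{\i}s and P.~Tauvel~\cite{rt}.
Its use as an upper bound for the center is standard for affine vertex algebras
\cite[Chapter~3]{f}, \cite{cm}, and our last step is a first-order version of the
Sugawara argument. What we add is the cyclicity lemma as a tool, and the
observation that these ideas settle the quantum problem with no intermediate case.

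\section{Quantized universal enveloping algebra}

We keep the conventions of \cite{km}. Subscripts on matrices indicate tensor
factors $\End\CC^n$, and $t_a$ is the transposition in the $a$-th factor.
Put $q=e^{h/2}$ and
\[
P=\sum_{i,j}e_{ij}\ot e_{ji},\qquad
P^h=\sum_{i,j}q^{\sgn(i-j)}e_{ij}\ot e_{ji},\qquad
D=\operatorname{diag}\big(q^{n-1},q^{n-3},\dots,q^{1-n}\big).
\]
The trigonometric $R$-matrix
\begin{align*}
\BR(u,v)={}&(q^{-1}e^u-qe^v)\sum_i e_{ii}\ot e_{ii}
+(e^u-e^v)\sum_{i\ne j}e_{ii}\ot e_{jj}\\
&+(q^{-1}-q)\Big(e^u\sum_{i>j}e_{ij}\ot e_{ji}+e^v\sum_{i<j}e_{ij}\ot e_{ji}\Big)
\end{align*}
satisfies the Yang--Baxter equation and commutes with $D_1D_2$. By inspection,
\begin{equation}\label{special}
\BR(u,u-h)=e^u(1-q^{-2})(1-P^h).
\end{equation}
The normalized $R$-matrix is $R(u)=g(u)\BR(u,0)/(q^{-1}e^u-q)$, where
$g(u)\in 1+h\,\CC((u))[[h]]$ is chosen so that $R(u)$ is unitary and crossing
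symmetric \cite[Proposition~1.2]{ek4}, \cite{fr}. Of these conditions we need only
\begin{equation}\label{cross}
\big(R_{12}(u)^{-1}\big)^{t_2}D_2\,R_{12}(u+nh)^{t_2}=D_2 .
\end{equation}
Expanding in $h$ gives
\begin{equation}\label{rho}
R(u)=1+h\rho(u)+O(h^2),\qquad
\rho(u)=-P/u+(\text{a scalar series})+(\text{a power series in }u).
\end{equation}
Identities which involve Laurent series will be read modulo an arbitrary power of
$h$. A series in a difference such as $z-u$ is expanded in nonnegative powers of
the second variable.

Let $V$ be the $h$-adically completed algebra $\widetilde{\rm U}(R)$. It has
generators $l_{ij}^{(-r)}$ with $1\leqslant i,j\leqslant n$ and $r\geqslant1$, which we
arrange into the matrices
\[
E(u)=\sum_{i,j}\sum_{r\geqslant 0}e_{ij}\ot l_{ij}^{(-r-1)}u^r,\qquad
L^+(u)=\big[l^+_{ij}(u)\big]=1-hE(u).
\]
The defining relations, after division by $h^2$, are
\begin{equation}\label{rtt}
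\BR(u,v)L^+_1(u)L^+_2(v)=L^+_2(v)L^+_1(u)\BR(u,v).
\end{equation}
They also hold with $R(u-v)$ in place of $\BR(u,v)$, and with $M(u)=L^+(u)D$ in
place of $L^+(u)$.

The Poincar\'e--Birkhoff--Witt theorem \cite[Section~3.4]{ek3} says that $V$ is a
topologically free $\CC[[h]]$-module and that $\BV=V/hV$ is the enveloping algebra
of a Lie algebra with basis $l_{ij}^{(-r)}$. Filter $\BV$ by giving each generator
degree one. The associated graded algebra is the algebra $\Pc$ of polynomials in the
coefficients of the entries of a matrix $x=x(u)\in\gl_n[u]$, with $E(u)$
corresponding to $x(u)$. We write $\bar w$ for the image of $w\in V$ in $\BV$. If
$\bar w\neq0$, its leading term in $\Pc$ is called the {\em symbol} of $w$.
Define $p_m^{(r)}\in\Pc$ by
\[
\tr x(u)^m=\sum_{r\geqslant0}p_m^{(r)}u^r .
\]

The operators $s_a=P^h_{a\,a+1}$ define an action of $\Sym_k$ on
$(\CC^n)^{\ot k}[[h]]$. Indeed, multiply each standard basis vector
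$\varepsilon_{i_1}\ot\dots\ot\varepsilon_{i_k}$ by $q^{\ell}$, where $\ell$ is the
number of inversions of $(i_1,\dots,i_k)$. In this rescaled basis the $s_a$ act as
the usual transpositions.

Let $J\subset\{1,\dots,k-1\}$. We call an element $Z$ of $(\End\CC^n)^{\ot k}$,
with entries in some $\CC[[h]]$-algebra, {\em $J$-admissible} if
\[
(1-s_a)\,Z\,(1+s_a)=0\qquad\text{for all }a\in J.
\]
We omit $J$ when it is the whole set. The condition says that $Z$ preserves the
vectors fixed by $s_a$, so $J$-admissible matrices form an algebra. If such a matrix
is congruent to $1$ modulo $h$, its inverse $\sum_j(1-Z)^j$ is $J$-admissible as well.
From now on $u_a=u-(a-1)h$.

\begin{lem}\label{lem:adm}
The following matrices are admissible:
\begin{gather*}
\bL(u)=L_1^+(u_1)\cdots L_k^+(u_k),\qquad \bD=D_1\cdots D_k,\\
F(\zeta)=R_{0k}\big(\zeta+(k-1)h\big)\cdots R_{02}(\zeta+h)R_{01}(\zeta),\\
G(\zeta)=R_{10}(\zeta)R_{20}(\zeta-h)\cdots R_{k0}\big(\zeta-(k-1)h\big).
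\end{gather*}
Here the extra factor labelled $0$ is regarded as part of the algebra of entries.
\end{lem}

\begin{proof}
In each product, let $Z$ be the product of the two adjacent factors involving $a$
and $a+1$, and let $Z'$ be their product in the opposite order. Then
$(1-s_a)Z=Z'(1-s_a)$. This follows by substituting \eqref{special} into \eqref{rtt},
into $[\BR,D_1D_2]=0$, or into the Yang--Baxter equation. Now multiply by $1+s_a$ on
the right, and note that the other factors commute with $s_a$.
\end{proof}

Write $s_J$ for the product of the $s_a$ with $a\in J$, in decreasing order of $a$.

\begin{lem}\label{lem:trace}
If $B$ and $Z$ are $J$-admissible and the entries of $B$ commute with those of $Z$,
then
\[
\tr s_JBZ=\tr s_JZB .
\]
\end{lem}

\begin{proof}
For $I\subset J$ let $H_I$ be the average of the elements of the group $\Sym_I$
generated by the $s_a$ with $a\in I$. Every $J$-admissible matrix $X$ satisfies
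$XH_I=H_IXH_I$. Put $C=BZ-ZB$. We prove by induction on $|K|$ that
\[
\tr H_Is_KC=0
\]
whenever $I,K\subset J$ and every element of $K$ is less than every element of $I$.
The lemma is the case $I=\emptyset$, $K=J$.

If $K=\emptyset$, then $\tr H_IC=\tr\,[H_IBH_I,H_IZH_I]=0$. Otherwise let $a=\max K$
and $K'=K\setminus\{a\}$. Then $s_K=s_as_{K'}$, and $s_{K'}$ commutes with $H_I$. Let
$\nu$ be the size of the $\Sym_I$-orbit of $a+1$. The identity and the transpositions
$(a,a+1),\dots,(a,a+\nu)$ represent the cosets of $\Sym_I$ in $\Sym_{I\cup\{a\}}$, and
these transpositions are the $\Sym_I$-conjugates of $s_a$. Hence
\[
(\nu+1)H_{I\cup\{a\}}=H_I+\nu H_Is_aH_I .
\]
Multiply by $s_{K'}C$ on the right and take the trace. The first two terms vanish by
induction. Since $C$ is $J$-admissible, we get
\[
0=\tr H_Is_KH_IC=\tr s_KH_ICH_I=\tr s_KCH_I=\tr H_Is_KC.\qedhere
\]
\end{proof}

The series introduced in \cite{km} are $\theta_0(u)=n$,
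\[
\theta_k(u)=\tr s_{k-1}\cdots s_1\,\bL(u)\bD
=\tr s_{k-1}\cdots s_1\,M_1(u_1)\cdots M_k(u_k)\qquad(k\geqslant1),
\]
and
\begin{equation}\label{Theta}
\Theta_m(u)=\sum_{r\geqslant0}\Theta_m^{(r)}u^r
=h^{-m}\sum_{k=0}^m(-1)^k\binom mk\theta_k(u).
\end{equation}

\begin{prop}\label{prop:symb}
For $m\geqslant1$ the element $\Theta_m^{(r)}$ lies in $V$ and has symbol $p_m^{(r)}$.
\end{prop}

\begin{proof}
For an $n\times n$ matrix $A$ put $\Lambda(A)=\big[q^{\sgn(i-j)}A_{ij}\big]$, so that
$\tr_2A_2P^h_{12}=\Lambda(A)_1$. Define an operator on $n\times n$ matrices over
$V[[u]]$ by
\[
(TA)(u)=M(u)\,\Lambda\big(A(u-h)\big).
\]
Moving $s_{k-1}$ to the right end and taking the trace over the $k$-th factor, we find
\begin{multline*}
\tr s_{k-1}\cdots s_1M_1(u_1)\cdots M_{k-1}(u_{k-1})A_k(u_k)\\
=\tr s_{k-2}\cdots s_1M_1(u_1)\cdots M_{k-2}(u_{k-2})(TA)_{k-1}(u_{k-1}).
\end{multline*}
As $T1=M$, this gives $\theta_k=\tr T^k1$. Therefore
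\[
\Theta_m=\tr\Big(\frac{1-T}{h}\Big)^m1 .
\]
The operator $T$ is the identity modulo $h$, so $\Theta_m(u)\in V[[u]]$. Modulo $h$,
the operator $(1-T)/h$ sends $A$ to $E(u)A$ plus terms, coming from $D$, $\Lambda$ and
the shift, which do not raise the degree. So the leading term of $\Theta_m(u)$ is
$\tr x(u)^m$.
\end{proof}

\begin{prop}\label{prop:comm}
The elements $\Theta_m^{(r)}$ commute with one another.
\end{prop}

\begin{proof}
It suffices to show that $\theta_k(u)$ commutes with $\theta_m(v)$ for $k,m\geqslant1$.
Use $k+m$ tensor factors, put $v_b=v-(b-1)h$, and set
\begin{gather*}
\bM=M_1(u_1)\cdots M_k(u_k),\qquad \bM'=M_{k+1}(v_1)\cdots M_{k+m}(v_m),\\
\bR=\prod_{a=1,\dots,k}^{\longrightarrow}\ \prod_{b=1,\dots,m}^{\longleftarrow}
R_{a,k+b}(u_a-v_b)
=\prod_{b=1,\dots,m}^{\longleftarrow}\ \prod_{a=1,\dots,k}^{\longrightarrow}
R_{a,k+b}(u_a-v_b).
\end{gather*}
Repeated use of \eqref{rtt} gives $\bR\bM\bM'=\bM'\bM\bR$. The inner products in the
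two expressions for $\bR$ have the forms $F$ and $G$ of Lemma~\ref{lem:adm}. Hence
$\bR$, like $\bM$ and $\bM'$, is $J$-admissible for
$J=\{1,\dots,k+m-1\}\setminus\{k\}$. By Lemma~\ref{lem:trace} with $B=\bR^{-1}$,
\[
\theta_k(u)\theta_m(v)=\tr s_J\,\bR^{-1}\bM'\bM\bR=\tr s_J\,\bM'\bM
=\theta_m(v)\theta_k(u).\qedhere
\]
\end{proof}

\section{Quantum affine vertex algebra}

\subsection{The center and its symbols}

Fix $c\in\CC$. We recall the construction of \cite[Section~2.1]{ek5}, without the
determinant relation imposed there for $\sll_n$. There is a unique $n\times n$ matrix
$L(z)$ of $\CC[[h]]$-linear operators on $V$, whose values are Laurent series in $z$
modulo each power of $h$, such that $L(z)1=1$ and
\begin{equation}\label{exch}
L_0(z)L_1^+(u)=R_{01}(z-u+hc/2)^{-1}L_1^+(u)L_0(z)R_{01}(z-u-hc/2).
\end{equation}
Here $L^+(u)$ acts by left multiplication. The quantum affine vertex algebra $V_c$ of
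level $c$ is the module $V$ with vacuum vector $1$ and with the vertex operators
\begin{multline}\label{Y}
Y\big(L_1^+(z_1)\cdots L_m^+(z_m),z\big)=L_1^+(z+z_1)\cdots L_m^+(z+z_m)\\
\times\big(L_1(z+z_1+hc/2)\cdots L_m(z+z_m+hc/2)\big)^{-1}.
\end{multline}
Its {\em center} \cite{jkmy} is
\[
\z(V_c)=\{w\in V\mid Y(v,z)w\in V[[z]]\ \text{ for all }v\in V\},
\]
and the product $v_{-1}w$ in the center is the constant term of $Y(v,z)w$.
We call $w\in V$ an {\em invariant} of level $c$ if $L(z)w=w$. Both the center and the
set of invariants are closed submodules of $V$. As $V$ has no torsion, each of them
contains $w$ whenever it contains $hw$.

\begin{lem}\label{lem:central}
Every invariant $w$ lies in $\z(V_c)$, and $v_{-1}w=vw$ for all $v\in V$.
\end{lem}

\begin{proof}
Applied to $w$, formula \eqref{Y} gives $L_1^+(z+z_1)\cdots L_m^+(z+z_m)w$. So
$Y(v,z)w\in vw+zV[[z]]$ whenever $v$ is a coefficient of some
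$L_1^+(z_1)\cdots L_m^+(z_m)$. The span of these coefficients contains every monomial
in the generators, up to a power of $h$. Dividing by that power and passing to limits,
we get the same property for all $v$.
\end{proof}

For $f\in\Pc$ write $\partial_\eta f(x)$ for the derivative of $f$ at $x$ in the
direction $\eta\in\gl_n[u]$. A prime denotes differentiation in the series variable.

\begin{lem}\label{lem:class}
There are operators $K^c_y$ on $\BV$, indexed by $y\in\sll_n[u]$, with the following
properties.
\begin{enumerate}
\item[{\rm(i)}] $K^c_y\bar w=0$ for all $w\in\z(V_c)$.
\item[{\rm(ii)}] $K^c_y$ preserves the filtration and induces the map
$f\mapsto\partial_{[y,x]}f$ on $\Pc$.
\item[{\rm(iii)}] $K^c_y-K^{-n}_y$ lowers the filtration by one and induces the map
$f\mapsto(c+n)\,\partial_{y'}f$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R_\pm=R_{01}(z-u\pm hc/2)$ and $\rho=\rho_{01}(z-u)$, $\rho'=\rho'_{01}(z-u)$.
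Then $R_\pm=1+h\rho+O(h^2)$ and $R_+^{-1}R_-=1-ch^2\rho'+O(h^3)$. Relation
\eqref{exch} reads
\[
L_0(z)E_1(u)=h^{-1}\big(L_0(z)-R_+^{-1}L_0(z)R_-\big)+R_+^{-1}E_1(u)L_0(z)R_- .
\]
Apply it to monomials and use induction on their length. This shows that
$L(z)=1+hK^c(z)$ for an operator matrix with $K^c(z)1=0$, and that on $\BV$
\begin{equation}\label{K}
K^c_0(z)E_1(u)=E_1(u)K^c_0(z)+[E_1(u),\rho]+[\rho,K^c_0(z)]+c\rho'.
\end{equation}
Define $K^c_y=\Res_z\tr y(z)K^c(z)$. By \eqref{Y} we have
$Y(E(0),z)\equiv E(z)+K^c(z)$ modulo $h$. So $K^c(z)\bar w$ has no pole when $w$ is
central, which proves (i).

By \eqref{K} and induction, $K_0^c(z)$ preserves the filtration. The last two terms of
\eqref{K} do not affect leading terms, so $K_0^c(z)$ induces the derivation
$x_1(u)\mapsto[x_1(u),\rho]$ of $\Pc$. The difference $N=K^c_0(z)-K^{-n}_0(z)$
satisfies
\[
NE_1(u)=E_1(u)N+[\rho,N]+(c+n)\rho'.
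\]
In the same way, it lowers the filtration by one and induces the derivation
$x_1(u)\mapsto(c+n)\rho'$. Finally, \eqref{rho} and $\tr y=0$ give
\[
\Res_z\tr_0y_0(z)\rho=-y_1(u),\qquad \Res_z\tr_0y_0(z)\rho'=y_1'(u).
\]
This proves (ii) and (iii).
\end{proof}

\begin{lem}\label{lem:inv}
The $p_m^{(r)}$ with $1\leqslant m\leqslant n$ and $r\geqslant0$ are algebraically
independent. If $f\in\Pc$ satisfies $\partial_{[y,x]}f(x)=0$ for all $x\in\gl_n[u]$ and
$y\in\sll_n[u]$, then $f$ is a polynomial in them.
\end{lem}

\begin{proof}
Let $\Oc=\CC[u]/(u^N)$. For $x\in\gl_n(\Oc)$, the traces $\tr x,\dots,\tr x^n$ and the
coefficients of the characteristic polynomial of $x$ are polynomials in each other.
Companion matrices realize every characteristic polynomial, so the map
$x\mapsto(\tr x,\dots,\tr x^n)\in\Oc^n$ is onto. As $N$ is arbitrary, independence
follows.

Choose $N$ so that $f$ is a function on $\gl_n(\Oc)$. The hypothesis holds trivially
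for scalar $y$ too, so $f$ is invariant under conjugation by the connected group
${\rm GL}_n(\Oc)$. If $x(0)$ has a cyclic vector $\xi$, then
$\xi,x\xi,\dots,x^{n-1}\xi$ is a basis of $\Oc^n$, and $x$ is conjugate to the
companion matrix of its characteristic polynomial. Such $x$ are dense. Hence $f(x)$
equals the value of $f$ at that companion matrix for all $x$, and this value is a
polynomial in the $p_m^{(r)}$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\xi_1,\xi_2,\ldots\in V\setminus hV$ commute with one another. Suppose that left
multiplication by each $\xi_i$ preserves the invariants of level $c$, that the symbols
of the $\xi_i$ are algebraically independent, and that the symbol of every element of
$\z(V_c)\setminus hV$ is a polynomial in them. Then $X_i\mapsto\xi_i$ defines an
algebra isomorphism
\[
\CC[X_1,X_2,\dots][[h]]\longrightarrow\z(V_c).
\]
\end{lem}

\begin{proof}
Since $1$ is an invariant, the image consists of invariants. By
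Lemma~\ref{lem:central} we get a homomorphism into the center. Give $X_i$ the degree
of the symbol of $\xi_i$. For $0\ne Q\in\CC[X_1,X_2,\dots]$, the top homogeneous part
of $Q$ takes a nonzero value on the symbols, and this value is the symbol of $Q(\xi)$.
So the map is injective modulo $h$, hence injective.

If $w\in\z(V_c)\setminus hV$, then subtracting a suitable polynomial in the $\xi_i$
cancels its symbol and leaves a central element. After finitely many steps we get
$w=Q_0(\xi)+hw_1$, and $w_1$ is again central. Repeating this gives
$w=\sum_j h^jQ_j(\xi)$.
\end{proof}

\subsection{The center of the quantum affine vertex algebra}

Let $w$ be an invariant of level $c$. Iterating \eqref{exch}, we obtain
\begin{equation}\label{act}
L_0(z)\,\bL(u)\,w=F(z-u+hc/2)^{-1}\,\bL(u)\,F(z-u-hc/2)\,w .
\end{equation}
Expand along the factor labelled $0$:
\[
F(\zeta)^{-1}=\sum_{i,j}e_{ij}\ot A_{ij},\qquad
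F(\zeta+nh)=\sum_{i,j}e_{ij}\ot B_{ij}.
\]
The matrices $A_{ij}$ and $B_{ij}$ have scalar entries, and they are admissible by
Lemma~\ref{lem:adm}. Applying \eqref{cross} in the factors $k,k-1,\dots,1$ in turn
gives
\[
\big(F(\zeta)^{-1}\big)^{t_1\cdots t_k}\,\bD\,F(\zeta+nh)^{t_1\cdots t_k}=\bD .
\]
Take the $(i,j)$ entry and transpose back. The result is
\begin{equation}\label{crossk}
\sum_lB_{lj}\,\bD\,A_{il}=\delta_{ij}\,\bD .
\end{equation}

\begin{prop}\label{prop:inv}
Left multiplication by $\Theta_m^{(r)}$ preserves the invariants of level $-n$.
\end{prop}

\begin{proof}
Let $w$ be such an invariant, and put $\zeta=z-u-nh/2$ and $s=s_{k-1}\cdots s_1$. By
\eqref{act}, Lemma~\ref{lem:trace} and \eqref{crossk}, the $(i,j)$ entry of
$L(z)\theta_k(u)w$ is
\[
\sum_l\tr\big(sA_{il}\bL(u)B_{lj}\bD\big)\,w
=\sum_l\tr\big(s\,\bL(u)B_{lj}\bD A_{il}\big)\,w=\delta_{ij}\,\theta_k(u)\,w .
\]
Now use \eqref{Theta}.
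\end{proof}

\begin{thm}\label{thm:crit}
All the elements $\Theta_m^{(r)}$ belong to $\z(V_{-n})$. This center is commutative,
and the $\Theta_m^{(r)}$ with $1\leqslant m\leqslant n$ and $r\geqslant0$ are
algebraically independent topological generators of it:
\[
\z(V_{-n})=\CC\big[\Theta_m^{(r)}\mid 1\leqslant m\leqslant n,\ r\geqslant0\big][[h]].
\]
\end{thm}

\begin{proof}
The first claim follows from Proposition~\ref{prop:inv} and Lemma~\ref{lem:central}.
By Lemma~\ref{lem:class}\,(i),(ii), the symbol of a central element satisfies the
hypothesis of Lemma~\ref{lem:inv}, so it is a polynomial in the algebraically
independent elements $p_m^{(r)}$. Propositions~\ref{prop:symb}, \ref{prop:comm} and
\ref{prop:inv} supply the other hypotheses of Lemma~\ref{lem:lift}.
\end{proof}

We turn to the remaining levels. Let $\ell(\sigma)$ be the number of inversions of
$\sigma$, and define $d_r\in V$ through the quantum determinant
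\[
\qdet L^+(u)=\sum_{\sigma\in\Sym_n}(-q^{-1})^{\ell(\sigma)}
l^+_{\sigma(1)1}(u_1)\cdots l^+_{\sigma(n)n}(u_n)=1-h\sum_{r\geqslant0}d_ru^r .
\]
Only $\sigma=1$ contributes modulo $h^2$, so $d_r$ has symbol $p_1^{(r)}$.

\begin{thm}\label{thm:noncrit}
For $c\neq-n$ the center $\z(V_c)$ is commutative, and $d_0,d_1,\dots$ are
algebraically independent topological generators of it:
\[
\z(V_c)=\CC[d_0,d_1,\dots][[h]].
\]
\end{thm}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:lift}. Take $k=n$, and let $\omega$ be the
covector which equals $(-q^{-1})^{\ell(\sigma)}$ on
$\varepsilon_{\sigma(1)}\ot\dots\ot\varepsilon_{\sigma(n)}$ and vanishes on the other
basis vectors. In the rescaled basis it is the ordinary determinant. So, up to a
factor, it is the only covector with $\omega(1+s_a)=0$ for all $a$. For admissible $Z$
the covector $\omega Z$ has the same property, whence $\omega Z=\chi(Z)\,\omega$. The
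map $\chi$ is linear and multiplicative, with $\chi(\bL(u))=\qdet L^+(u)$ and
$\chi(\bD)=1$.

Put $\Delta(\zeta)=\chi(F(\zeta))\in\End\CC^n((\zeta))[[h]]$. Applying $\chi$ to
\eqref{crossk} gives $\Delta(\zeta)^{-1}\Delta(\zeta+nh)=1$. Since
$e^{nh\partial_\zeta}-1$ is $h\partial_\zeta$ times an invertible operator, $\Delta$
does not depend on $\zeta$. Applying $\chi$ to \eqref{act}, we now get
\[
L(z)\,\qdet L^+(u)\,w=\Delta^{-1}\,\qdet L^+(u)\,\Delta\,w=\qdet L^+(u)\,w
\]
for every invariant $w$ of any level. Thus the $d_r$ preserve invariants. In particular
they are invariants of level $-n$, so they commute by Theorem~\ref{thm:crit} and
Lemma~\ref{lem:central}.

It remains to find the symbol $f$ of an element $v\in\z(V_c)\setminus hV$. By
Lemmas~\ref{lem:class} and \ref{lem:inv}, $f$ is a polynomial in the $p_m^{(r)}$. So it
is also the symbol of some $w\in\z(V_{-n})$, namely a polynomial in the
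$\Theta_m^{(r)}$. Let $\varphi\in\Pc$ be the class of $\bar v-\bar w$ in degree
$\deg f-1$. By Lemma~\ref{lem:class}\,(i),
\[
(K^c_y-K^{-n}_y)\,\bar w+K^c_y(\bar v-\bar w)=0 .
\]
In degree $\deg f-1$ this says that
\[
(c+n)\,\partial_{y'}f(x)+\partial_{[y,x]}\varphi(x)=0
\qquad\text{for all }x\in\gl_n[u],\ y\in\sll_n[u].
\]
Given $x$, let $x^\circ=\sum_r x^\circ_ru^r$ be its traceless part and choose
$y=ux^\circ$. Then $[y,x]=0$ and $y'=\sum_r(r+1)x^\circ_ru^r$. Since $c\ne-n$, the
polynomial $f$ is killed by the Euler operator of the grading in which the coordinates
of $x^\circ_r$ have weight $r+1$ and the $p_1^{(r)}$ have weight $0$. Hence $f$ is a
polynomial in the $p_1^{(r)}$, and Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{bjk}
L. Bagnoli, N. Jing and S. Ko\v{z}i\'{c},
{\it Associating modules for the $h$-Yangian and quantum elliptic algebra in type $A$
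with $h$-adic quantum vertex algebras}, arXiv:2601.00371.

\bibitem{cfrs}
A. Chervov, G. Falqui, V. Rubtsov and A. Silantyev,
{\it Algebraic properties of Manin matrices II: $q$-analogues and integrable systems},
Adv. in Appl. Math. {\bf 60} (2014), 25--89.

\bibitem{cm}
A. Chervov and A. Molev,
{\it On higher-order Sugawara operators},
Int. Math. Res. Not. (2009), 1612--1635.

\bibitem{ek3}
P. Etingof and D. Kazhdan,
{\it Quantization of Lie bialgebras, III},
Selecta Math. (N.S.) {\bf 4} (1998), 233--269.

\bibitem{ek4}
P. Etingof and D. Kazhdan,
{\it Quantization of Lie bialgebras, IV},
Selecta Math. (N.S.) {\bf 6} (2000), 79--104.

\bibitem{ek5}
P. Etingof and D. Kazhdan,
{\it Quantization of Lie bialgebras, V},
Selecta Math. (N.S.) {\bf 6} (2000), 105--130.

\bibitem{ff}
B. Feigin and E. Frenkel,
{\it Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras},
Int. J. Mod. Phys. A {\bf 7}, Suppl. 1A (1992), 197--215.

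\bibitem{fjmr}
L. Frappat, N. Jing, A. Molev and E. Ragoucy,
{\it Higher Sugawara operators for the quantum affine algebras of type $A$},
Comm. Math. Phys. {\bf 345} (2016), 631--657.

\bibitem{f}
E. Frenkel,
{\it Langlands correspondence for loop groups},
Cambridge University Press, 2007.

\bibitem{fr}
I. Frenkel and N. Reshetikhin,
{\it Quantum affine algebras and holonomic difference equations},
Comm. Math. Phys. {\bf 146} (1992), 1--60.

\bibitem{iop}
A. Isaev, O. Ogievetsky and P. Pyatov,
{\it On quantum matrix algebras satisfying the Cayley--Hamilton--Newton identities},
J. Phys. A {\bf 32} (1999), L115--L121.

\bibitem{jkmy}
N. Jing, S. Ko\v{z}i\'{c}, A. Molev and F. Yang,
{\it Center of the quantum affine vertex algebra in type $A$},
J. Algebra {\bf 496} (2018), 138--186.

\bibitem{jlm}
N. Jing, M. Liu and A. Molev,
{\it Quantum Sugawara operators in type $A$}, arXiv:2212.11435.

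\bibitem{km}
S. Ko\v{z}i\'{c} and A. Molev,
{\it Center of the quantum affine vertex algebra associated with trigonometric
$R$-matrix}, J. Phys. A {\bf 50} (2017), 325201; arXiv:1611.06700.

\bibitem{mr}
A. Molev and E. Ragoucy,
{\it Higher order Hamiltonians for the trigonometric Gaudin model}, arXiv:1802.06499.

\bibitem{rt}
M. Ra\"{\i}s and P. Tauvel,
{\it Indice et polyn\^omes invariants pour certaines alg\`ebres de Lie},
J. Reine Angew. Math. {\bf 425} (1992), 123--140.

\bibitem{rs}
N. Reshetikhin and M. Semenov-Tian-Shansky,
{\it Central extensions of quantum current groups},
Lett. Math. Phys. {\bf 19} (1990), 133--142.

\bibitem{t}
D. Talalaev,
{\it The quantum Gaudin system},
Funct. Anal. Appl. {\bf 40} (2006), 73--77.

\end{thebibliography}

\end{document}
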